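\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Unbounded deviation is typical\\ for foliations with thorns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We describe the leaves of a typical measured foliation with thorns
(one-pronged singularities) on the universal covering of a closed surface of
genus at least two. This covering is the hyperbolic plane $\HH$. The
{\it deviation} of a subset of $\HH$ is the infimum of those $r$ for which
the subset lies in the $r$-neighborhood of some geodesic.

\begin{theorem}\label{main}
Take a connected component of a stratum of half translation surfaces of genus
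$g\ge2$ with at least one thorn. There is a number $0<\alpha<1$ such that for
almost every surface in this component the vertical foliation, lifted to
$\HH$, has the following properties.
\begin{enumerate}
\item[(a)] Every leaf segment of flat length $T$ has diameter
$T^{\alpha+o(1)}$.
\item[(b)] Every leaf segment of flat length $T$ has deviation
$T^{\alpha+o(1)}$. In particular every infinite half-leaf has unbounded
deviation.
\item[(c)] Every leaf is nowhere dense and has at most $4g-2$ limit points on
the circle at infinity.
\item[(d)] Almost every leaf has exactly one limit point on the circle at
infinity.
\item[(e)] Both halves of almost every leaf are recurrent in $\HH$.
\end{enumerate}
Here $o(1)\to0$ as $T\to\infty$, uniformly over all segments.
\end{theorem}

Without thorns every regular leaf follows a geodesic at bounded distance. So
a single thorn changes the picture completely. A typical leaf comes back
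infinitely often, its two halves accumulate on the same point at infinity,
and its deviation has the same exponent as the distance it travels.

{\bf Half translation surfaces.} These are closed oriented flat surfaces with
finitely many conical points and holonomy in $\{\pm Id\}$. Equivalently, they
are Riemann surfaces with a quadratic differential having at most simple
poles. A conical point of angle $\pi$ is a {\it thorn}, and one of angle at
least $3\pi$ is a {\it zero}. A {\it saddle connection} is a straight segment
joining conical points and having none in its interior. A stratum consists of
the surfaces of area one with given angles, and carries the Masur--Veech
measure.

Call a surface $X$ {\it isotrivial} if all surfaces $AX$, $A\in\SL$, are
conformally equivalent. Call it {\it lit} if each zero is joined to some
thorn by a saddle connection. Theorem~\ref{main} follows from a statement
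about individual surfaces.

\begin{theorem}\label{every}
Let $X$ be any half translation surface of genus $g\ge2$ which has a thorn
and is not isotrivial. Then the foliation in almost every direction satisfies
(a), (c) and (e), with an exponent $0<\alpha<1$ depending only on the closure
of the $\SL$-orbit of $X$. If $X$ is lit, then (b) and (d) hold as well.
\end{theorem}

Here is the plan of the proof. We apply the Teichm\"uller flow and forget the
thorns. The resulting path of Riemann surfaces is not a geodesic, but it has
a speed $\alpha\in(0,1)$ and it contracts some measured lamination at the
rate $\alpha$. This gives a continuous first integral of the lifted
foliation, with values in the completion of the tree dual to the lamination.
A degree argument, combined with the reflection of leaves at the thorns, shows
that such an integral cannot send a transversal into an arc. We apply this
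fact to rescaled limits, backwards in time to get (b) and forwards in time to
get (d).

{\bf Remarks.} The comparison of lifted leaves with geodesics is the
Anosov--Weil problem; see [AZ], and see [Le], [AGZ] for foliations with saddle
singularities. Panov [Pa] found a half translation torus with a foliation
having a dense lifted leaf. Dense leaves in $\HH$ occur for certain relative
pseudo-Anosov maps isotopic to the identity [AJ]. These foliations are
self-similar. On a half translation torus with positive Lyapunov exponent
almost every direction has {\it bounded} deviation [FS], so (b) is in contrast
with genus one. The homology classes of typical long leaves were described by
Zorich [Z1] and, for quadratic differentials, by Trevi\~no [Tr]. Statement (a)
is a counterpart in the fundamental group.

Our first integral is a nonabelian version of the bounded cocycles given by
stable cohomology classes [Z1], [FU], [FS]. Its construction is also close to
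that of Fathi [Fa] for maps isotopic to a pseudo-Anosov map. The growth of
curves under stationary products of mapping classes was studied by Karlsson
[Ka]. The passage to every surface through measures invariant under the
triangular group follows [CE] and [BEW]. Kahn and Park [KP] recently defined a
map that forgets punctures for measured foliations. Its value can be nonzero
only if the projected Teichm\"uller ray has speed one, so it vanishes on the
foliations considered here.

\section{Construction of the lamination}

{\bf Notation and known facts.} Put $a_t=\mathrm{diag}(e^t,e^{-t})$. Let
$h_s$ and $h_s^-$ be the upper and lower unipotent matrices, $r_\theta$ the
rotations, and $P$ the group generated by all $a_t$ and $h_s$. Fix $X$ of area
one as in Theorem~\ref{every}. Its orbit closure $M$ is the support of an
ergodic $\SL$-invariant probability measure $\mu$ [EM], [EMM]. For almost
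every $\theta$ the ray $a_tr_\theta X$, $t\ge0$, is equidistributed with
respect to $\mu$ [CE]. As usual, these results are applied through the
orienting double cover.

We often use the Mautner phenomenon. For a measure preserving action of $P$,
of $\SL$, or of the universal covering group of $\SL$, an $a_1$-invariant set
of finite measure is invariant mod~$0$ under those of $h_s,h_s^-$ that belong
to the group. In particular $\mu$ is ergodic for $a_1$.

{\it Thorns are never treated as punctures.} Curves, measured laminations,
their lengths and the Teichm\"uller distance $D$ all refer to the closed
Riemann surface. The surfaces $Y$ and $AY$ are identified by the affine map.
Write $\ell_Y(\eta)$ for the hyperbolic length of a measured lamination
$\eta$, and $|\eta|_Y$ for the square root of its extremal length. They are
comparable when $Y$ stays in a compact set. We have ([GM], [Ke])
\begin{equation}\label{ext}
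i(\eta,\zeta)\le|\eta|_Y|\zeta|_Y,\qquad
e^{D(Y,Y')}=\max_{\eta\ne0}\frac{|\eta|_Y}{|\eta|_{Y'}},
\end{equation}
and for each $\eta$ some $\zeta\neq0$ gives equality in the first formula.
Also $\ell_{Y'}\le e^{2D(Y,Y')}\ell_Y$. A measured lamination is
{\it minimal and filling} if and only if it has positive intersection with
every simple closed curve. It then has positive intersection with every
noncontractible closed curve, and with every nonzero measured lamination
having a different support. Its complementary regions are ideal polygons with
at most $4g-2$ vertices.

Let $B$ be the space of isomorphism classes of pairs $(Y,\eta)$, where
$Y\in M$ and $\eta\ne0$ is a measured lamination on $Y$, up to scale. The
group $\SL$ acts on $B$, and the projection $B\to M$ is proper. A {\it lift}
is a probability measure on $B$ projecting to $\mu$. The function
$$\varphi(Y,\eta)=\log\big(|\eta|_{a_1Y}/|\eta|_Y\big)$$
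is continuous, and $|\varphi|\le1$. The {\it exponent} of $(Y,\eta)$ is
$\lim\frac1n\log|\eta|_{a_nY}$, that is, the limit of the Birkhoff averages of
$\varphi$. Define
$$\alpha=\lim_{t\to\infty}\frac1t\int D(Y,a_tY)\,d\mu(Y).$$
By the subadditive ergodic theorem $D(Y,a_tY)/t\to\alpha$ for almost every
$Y$. Over such $Y$ all exponents lie in $[-\alpha,\alpha]$.

\begin{lemma}\label{speed}
We have $0<\alpha<1$. No lift is invariant under $\SL$.
\end{lemma}

Proof. The Beltrami coefficient of the affine map $Y\to a_1Y$ is a multiple of
$\bar q/|q|$, where $q$ has a pole. By Teichm\"uller's uniqueness theorem this
map is not extremal on the closed surface. So $D(Y,a_1Y)<1$ for all $Y$, and
$\alpha<1$ by subadditivity.

Wolpert [Wo] proved that the length $\ell$ of a simple closed geodesic
satisfies $\ell\,\partial\bar\partial\ell\ge2|\partial\ell|^2$ and
$\partial\bar\partial\ell\ge c\,\ell\,\langle\,,\rangle_{WP}$ on Teichm\"uller
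space, where $c>0$ is locally uniform and does not depend on the curve. So the
Levi form of $\log\ell$ is at least $\frac c2\langle\,,\rangle_{WP}$. Weighted
curves are dense among measured laminations, hence $\log\ell(\eta)$ is
strictly plurisubharmonic for every $\eta\neq0$.

The surfaces $AY$ form a holomorphic disc in the Teichm\"uller space of the
closed surface. This disc is nonconstant for $Y$ in an open invariant subset
of $M$ containing $X$, hence for almost every $Y$. Put
$\chi(Y,\eta)=\log(\ell_{a_1Y}(\eta)/\ell_Y(\eta))$; this is a bounded
continuous function. By the mean value inequality,
$$m(Y)=\min_\eta\frac1{2\pi}\int_0^{2\pi}\chi(r_\theta Y,\eta)\,d\theta$$
is positive almost everywhere. Let $\bar m=\int m\,d\mu>0$.

Choose $Y$ according to $\mu$, a lamination $\eta$ depending measurably on
$Y$, and $Z=a_1r_{\theta_n}\cdots a_1r_{\theta_1}$ with independent uniform
angles. The expectation of $\log(\ell_{ZY}(\eta)/\ell_Y(\eta))$ is at least
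$n\bar m$. So that of $D(Y,ZY)$ is at least $n\bar m/2$. Since
$Z=r_\theta a_tr_{\theta'}$ with $0\le t\le n$, we get
$\max_{0\le t\le n}\int D(Y,a_tY)\,d\mu\ge n\bar m/2$. Thus $\alpha>0$.

If a lift $\nu$ were $\SL$-invariant, averaging over rotations would give
$\int\chi\,d\nu\ge\bar m$. But $\chi\circ(r_{\pi/2}a_1)=-\chi$, so this
integral would vanish. \eop

{\bf Stable and unstable laminations.} Let $\Lambda^\pm(Y)$ be the union of
the supports of all $\eta$ with $|\eta|_{a_tY}\to0$ as $t\to\pm\infty$. By
(\ref{ext}) two such laminations, for the same sign, have zero intersection.
So $\Lambda^\pm(Y)$ is a union of at most $3g-3$ disjoint minimal laminations.
Both depend measurably on $Y$ and are invariant under $a_t$, and
$\Lambda^-(Y)=\Lambda^+(r_{\pi/2}Y)$. Moreover $\Lambda^+$ is invariant under
$h_s^-$, because $a_th_s^-a_{-t}\to Id$. Let $B^\pm\subset B$ be the set where
the support of $\eta$ equals $\Lambda^\pm(Y)$.

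\begin{lemma}\label{stable}
For almost every $Y$ the laminations $\Lambda^+(Y)$ and $\Lambda^-(Y)$ are
minimal, filling and distinct, and every pair $(Y,\eta)\notin B^+$ has
exponent $\alpha$. Every $P$-invariant lift is carried by $B^-$.
\end{lemma}

Proof. Choose measurably $\eta_N(Y)$ with
$|\eta_N|_{a_NY}=e^{-D(Y,a_NY)}|\eta_N|_Y$. Push $\mu$ to $B$ by this section
and average over $a_0,\dots,a_{N-1}$. A limit as $N\to\infty$ is an
$a_1$-invariant lift for which $\varphi$ has integral $-\alpha$. Exponents are
at least $-\alpha$, so they equal $-\alpha$ almost everywhere for this lift.
Hence almost every $Y$ has a lamination $\lambda_Y$ with exponent $-\alpha$.
In particular $\Lambda^+(Y)$ is not empty.

Suppose that $\Lambda^+$ fails to be minimal and filling on a set of positive,
hence full, measure. Take its closed leaves and the boundary curves of the
subsurfaces filled by its other components. This is a nonempty set $c(Y)$ of
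at most $3g-3$ curves, invariant under $a_t$. The group $\SL$ acts on pairs
(surface, simple closed curve) and preserves the measure given by $\mu$ and
counting on the fibers. By the Mautner phenomenon $c(Y)$ is $\SL$-invariant.
The uniform measures on the sets $c(Y)$ then give a lift forbidden by
Lemma~\ref{speed}. So $\Lambda^+$ and $\Lambda^-$ are minimal and filling.

If $(Y,\eta)\notin B^+$, then $i(\eta,\lambda_Y)>0$. The inequality
$|\eta|_{a_nY}\ge i(\eta,\lambda_Y)/|\lambda_Y|_{a_nY}$ shows that the
exponent of $(Y,\eta)$ is $\alpha$.

Let $\nu$ be a $P$-invariant lift, and suppose that $\nu(B^+)>0$. By the
Mautner phenomenon the restriction of $\nu$ to $B^+$ is $h_s$-invariant, and
by ergodicity it projects to a multiple of $\mu$. So
$\Lambda^+(h_sY)=\Lambda^+(Y)$ for each $s$ and almost every $Y$. Therefore
$\Lambda^+$ is $\SL$-invariant. It carries finitely many ergodic transverse
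measures up to scale, and the uniform distribution on them gives a forbidden
lift again.

Thus $\nu(B^+)=0$, and the exponent is $\alpha$ almost everywhere for $\nu$.
Forward and backward Birkhoff averages agree almost everywhere, so
$|\eta|_{a_{-n}Y}\to0$ and $\nu(B^-)=1$. Finally, such a lift exists because
$P$ is amenable. Hence $\Lambda^-\neq\Lambda^+$ almost everywhere. \eop

{\bf Choice of the direction.} An {\it empirical limit} of a sequence $b_n$ is
a weak limit point of the measures $\frac1N\sum_{n<N}\delta_{b_n}$.

\begin{lemma}\label{generic}
For almost every $\theta$ and every simple closed curve $c$, all empirical
limits of the sequence $(a_nr_\theta X,c)$ are lifts carried by $B^-$.
\end{lemma}

Proof. There are countably many curves, so fix $b=(X,c)$. Let $\psi$ be a
compactly supported function on $B$ with continuous derivatives of all orders
along the orbits. Let $U$ and $U^-$ be the derivatives along $h_s$ and
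$h_s^-$. With the appropriate sense of rotation,
$$\frac d{d\theta}\psi(a_tr_\theta b)
=(e^{2t}U\psi-e^{-2t}U^-\psi)(a_tr_\theta b).$$
So $F_t(\theta)=(U\psi)(a_tr_\theta b)$ satisfies
$F_t=e^{-2t}\frac d{d\theta}\psi(a_tr_\theta b)+O(e^{-4t})$ and
$F_t'=O(e^{2t})$. Integration by parts gives
$\int F_sF_t\,d\theta=O(e^{-2(t-s)})$ for $0\le s\le t$. Hence the mean square
of $\frac1N\int_0^NF_t\,dt$ is $O(1/N)$. For almost every $\theta$ these
averages tend to zero along the squares, and then along all $N$, since $F_t$
is bounded.

Apply this to a countable family of $\psi$, dense for the norm
$\|\psi\|_\infty+\|U\psi\|_\infty$. We find that, for almost every $\theta$,
every limit of the measures $\frac1N\int_0^N\delta_{a_tr_\theta b}\,dt$ is
$P$-invariant. By [CE] it is a lift, and by Lemma~\ref{stable} it is carried
by $B^-$.

If $\nu$ is an empirical limit for integer times, then
$\int_0^1(a_t)_*\nu\,dt$ is one of these limits. So $\nu$ is a probability
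measure carried by $B^-$. Its projection $\mu'$ is $a_1$-invariant and
satisfies $\int_0^1(a_t)_*\mu'\,dt=\mu$. Since $\mu$ is ergodic for $a_1$, we
have $\mu'=\mu$. \eop

Fix such a $\theta$, and put $X_n=a_nr_\theta X$ and
$|\cdot|_n=|\cdot|_{X_n}$. Discarding another null set of directions, we
assume that $X_0$ has no vertical saddle connections and that the vertical
flow on its orienting double cover is ergodic [KMS]. We will prove
Theorem~\ref{every} for the vertical foliation of $X_0$.

By Lemmas \ref{stable} and \ref{generic}, $|c|_n=e^{\alpha n+o(n)}$ for each
simple closed curve $c$. Put $L_n=e^{D(X_0,X_n)}$ and fix a finite filling
family $\mathcal C$ of simple closed curves. For every $\eta$ we have
$|\eta|_0\le C\max_{\mathcal C}i(\eta,c)\le C|\eta|_n\max_{\mathcal C}|c|_n$.
Together with (\ref{ext}) this gives
\begin{equation}\label{L}
C^{-1}\max_{c\in\mathcal C}|c|_n\le L_n\le C\max_{c\in\mathcal C}|c|_n,
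\qquad L_n=e^{\alpha n+o(n)}.
\end{equation}

\begin{lemma}\label{lambda}
There is a minimal filling measured lamination $\lambda$ with
$|\lambda|_n=e^{-\alpha n+o(n)}$. All empirical limits of $(X_n,\lambda)$ are
lifts carried by $B^+$.
\end{lemma}

Proof. We begin with an observation. Consider an $a_1$-invariant probability
measure on triples $(Y,\eta,\zeta)$ which projects to $\mu$, and for which
$(Y,\eta)\in B^-$ and $i(\eta,\zeta)=0$ almost surely. Then $(Y,\zeta)\in B^-$
too. So both $\varphi(Y,\eta)$ and $\varphi(Y,\zeta)$ have integral $\alpha$.

Fix a simple closed curve $c$. Choose $\zeta_N$ with $|\zeta_N|_0=1$ and
$i(c,\zeta_N)=|c|_N|\zeta_N|_N$, and put
$$E_N(n)=\log\frac{|c|_n|\zeta_N|_n}{i(c,\zeta_N)}\ge0.$$
Then $E_N(N)=0$ and $E_N(n+1)-E_N(n)=\varphi(X_n,c)+\varphi(X_n,\zeta_N)$. We
claim that $\sup_{N\ge n}E_N(n)=o(n)$.

Otherwise $E_{N_j}(n_j)\ge2\varepsilon n_j$ for some $\varepsilon>0$ and
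$N_j\ge n_j\to\infty$. Let $m_j$ be the first time after $n_j$ at which
$E_{N_j}\le\varepsilon n_j$. Then $m_j-n_j\ge\varepsilon n_j/2$, so
$[n_j,m_j)$ occupies a definite fraction of $[0,m_j)$. Take a limit of the
uniform measures on the triples $(X_n,c,\zeta_{N_j})$, $n_j\le n<m_j$. It is
$a_1$-invariant, and its $(Y,\eta)$-marginal is bounded by a multiple of an
empirical limit of $(X_n,c)$. No mass is lost, because the full empirical
measures are tight. By ergodicity the limit projects to $\mu$. It is carried
by $\{i(\eta,\zeta)=0\}$, since $E_{N_j}>\varepsilon n_j$ on $[n_j,m_j)$. By
the observation, the average increment of $E_{N_j}$ on this interval tends to
$2\alpha$. But this average is negative. The claim follows.

Since $i(c,\zeta_N)\le|c|_0$, the claim gives
$|\zeta_N|_n\le e^{-\alpha n+o(n)}$ uniformly in $N\ge n$. A limit point
$\lambda$ of $\zeta_N$ satisfies the same bound, and $|\lambda|_n\ge1/L_n$.
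So its exponent is $-\alpha$. If $i(c',\lambda)=0$ for a simple closed curve
$c'$, the observation applied to $(X_n,c',\lambda)$ would give the exponent
$\alpha$ instead. Hence $\lambda$ is minimal and filling. Any empirical limit
of $(X_n,\lambda)$ is an $a_1$-invariant lift for which $\varphi$ has integral
$-\alpha$. Its exponents equal $-\alpha$ almost surely, so it is carried by
$B^+$. \eop

\section{Construction of the first integral}

{\bf Two families of maps.} All $X_n$ have the same universal covering
$\tilde S$, with deck group $\Gamma$. We write $\HH$ for $\tilde S$ with the
hyperbolic metric of $X_0$, and $d_n$ for the flat distance of $X_n$. Thus
$d_m\le e^{|m-n|}d_n$. At time $n$ vertical lengths are multiplied by $e^{-n}$
and horizontal ones by $e^n$.

Fix a compact set $K\subset M$ with $X_0\in K$, $\mu(\partial K)=0$ and
$\mu(K)>1-\alpha/8$. Call $n$ {\it thick} if $X_n\in K$, and {\it thin}
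otherwise. The thick times have density $\mu(K)$, so the gap after a thick
time $n$ is $o(n)$. From now on constants $C$ may depend on $X_0$ and $K$.

Let $\TT$ be the real tree dual to $\lambda$. Each $\gamma\in\Gamma$ has
translation length $i(\gamma,\lambda)$. So $\Gamma$ acts freely on $\TT$ and
on its metric completion $\overline\TT$. Realizing $\lambda$ by geodesics for
the hyperbolic metric of $X_n$, we get a continuous equivariant map
$p_n:\tilde S\to\TT$. It sends each geodesic segment of that metric onto a
segment whose length is its transverse measure.

Say that an equivariant map $f$ has {\it size $A$ at time $n$} if
$$\dist(f(x),f(y))\le A\,(1+d_n(x,y))\quad\mbox{for all }x,y.$$
At thick times the flat and hyperbolic metrics are uniformly quasi-isometric,
and a hyperbolic segment of length one has transverse measure at most
$C|\lambda|_n$. So $p_n$ has size $C|\lambda|_n$ at a thick time $n$.

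By Thurston [Th], the best Lipschitz constant of a map between marked
hyperbolic surfaces is the supremum of the ratios of lengths of simple closed
curves. So for thick $n$ there is also an equivariant map
$v_n:\tilde S\to\HH$ of size $CL_n$ at time $n$. We take $v_0=id$.

\begin{lemma}\label{close}
Let $f,f'$ be equivariant maps, both to $\TT$ or both to $\HH$, of size $A$ at
a thick time $n$. Then $\dist(f,f'):=\sup_x\dist(f(x),f'(x))\le CA$.
\end{lemma}

Proof. The group $\Gamma$ is generated by elements moving $x$ by a bounded
$d_n$-distance. Two of them, $\gamma$ and $\gamma'$, do not commute. Both move
$f(x)$ and $f'(x)$ by at most $CA$. In the case of $\HH$, translation lengths
are bounded below by the systole of $X_0$, and so $A$ is bounded below. In
both cases the translation lengths of $\gamma,\gamma'$ are at most $CA$, and
their axes pass within $CA$ of $f(x)$ and of $f'(x)$.

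Suppose that $\dist(f(x),f'(x))/A$ is very large. Then the axes run together
along a segment much longer than both translation lengths: exactly in $\TT$,
and up to a very small error in $\HH$. The commutator of $\gamma$ and
$\gamma'$ then fixes the midpoint of this segment, or moves it by less than
the systole. Both are impossible. \eop

We treat two cases in parallel:
$$\mbox{{\it forward:} } f_n=p_n,\ A_n=|\lambda|_n;\qquad
\mbox{{\it backward:} } f_n=v_n,\ A_n=L_n.$$
In both, $|\log A_{n+1}-\log A_n|\le1$. If $k,k'$ are thick, then $f_k$ has
size $Ce^{2|k-k'|}A_{k'}$ at time $k'$. So
\begin{equation}\label{step}
\dist(f_k,f_{k'})\le Ce^{2|k-k'|}A_{k'}.
\end{equation}
Sum this over consecutive thick times. In the backward case we get
\begin{equation}\label{back}
\dist(id,v_n)\le e^{\alpha n+o(n)}.
\end{equation}
In the forward case the series converges. So along thick times $p_n$ converges
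uniformly to a continuous equivariant map
$$u:\tilde S\to\overline\TT.$$
If $x,y$ lie on one vertical leaf, then $d_n(x,y)\to0$ and hence
$\dist(p_n(x),p_n(y))\to0$. Thus {\it $u$ is constant on vertical leaves}.

{\bf Mirrors.} Take a vertical prong at a zero $z$ of the universal covering
$\tilde Y$ of a surface $Y$, and draw it pointing upwards. The two adjacent
horizontal prongs form a path $I(s)$, parametrized by length, with $I(0)=z$
and $s>0$ on the right. We say that the prong has a {\it mirror of width}
$\delta>0$ if $I(-s)$ and $I(2\delta+s)$ lie on the same vertical leaf of
$\tilde Y$ for all $0<s<\delta$.

\begin{lemma}\label{mirror}
If $X$ is lit, then for almost every $Y\in M$ every vertical prong at every
zero has mirrors of arbitrarily small width.
\end{lemma}

Proof. Being lit is an open invariant condition, so almost every $Y$ is lit.
Let $\sigma$ join $z$ to a thorn. Rotate the surface so that $\sigma$ is
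slightly to the right of the prong, and let $\delta$ be the horizontal
displacement of the thorn. If the angle is small, the rectangle with base
$I([-\delta,3\delta])$ and the height of $\sigma$ meets no other conical
points. Its top side is folded at the thorn. The leaf starting at $I(-s)$ goes
up, turns around the thorn, and comes down to $I(2\delta+s)$. So a mirror
exists for an interval of angles of rotation.

The universal covering group of $\SL$ acts on pairs (surface, vertical prong
at a zero), the prong being carried along by continuity. It preserves the
finite measure given by $\mu$ and counting. Let $\omega\in[0,\infty]$ be the
infimum of the widths of mirrors. Since $\omega\circ a_t=e^t\omega$,
Poincar\'e recurrence gives $\omega\in\{0,\infty\}$ almost everywhere. By the
Mautner phenomenon the set $\{\omega=\infty\}$ is invariant mod $0$ under
rotations. Almost every rotation orbit contains an interval outside this set.
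By Fubini's theorem the set is null. \eop

{\bf Branching.} The {\it branching} $\br(E)$ of a subset of a metric space is
the supremum, over triples of points of $E$, of the smallest of their three
Gromov products $\frac12(\dist(x,y)+\dist(x,z)-\dist(y,z))$. If $E$ lies in
the $r$-neighborhood of a geodesic segment or line, then $\br(E)\le3r$. A
compact connected subset of a real tree with zero branching is an arc or a
point.

\begin{lemma}\label{branch}
Let $Y\in M$ have no vertical saddle connections. Let $\pi_1(Y)$ act freely by
isometries on a real tree $W$, and let $w:\tilde Y\to W$ be continuous,
equivariant and constant on vertical leaves. Then $w$ is nonconstant on every
horizontal segment $J$. If all vertical prongs at zeros have mirrors of
arbitrarily small width, then $\br(w(J))>0$.
\end{lemma}

Proof. Every infinite vertical half-leaf is dense in $Y$. So each regular
point of $\tilde Y$ has a neighborhood all of whose leaves cross one translate
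of $J$. This neighborhood is mapped into one translate of $w(J)$. Applying
this to points on the prongs, we see that a neighborhood of a conical point is
mapped into finitely many translates. If $w(J)$ were a point, $w(\tilde Y)$
would be countable and connected, hence a fixed point of the group. This
proves the first statement.

Assume now that the mirrors exist and that $w(J)$ is an arc. Let $W_0$ be the
minimal invariant subtree of $W$. Skora's theorem [Sk] says that a minimal
action of a closed surface group on a real tree with cyclic arc stabilizers is
dual to a measured geodesic lamination. So $W_0$ is dual to a lamination,
which is minimal and filling because the action is free. Give $\tilde Y$ its
hyperbolic metric, and let $p:\tilde Y\to W_0$ be the projection.

The connected invariant set $w(\tilde Y)$ contains $W_0$, and is covered by
countably many translates of $w(J)$. Hence $w(J)\cap W_0$ contains a
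nondegenerate arc. After shrinking $J$ we may assume that $w(J)\subset W_0$.
Then $w(J)$ lies in the $p$-image of a compact set. By the first paragraph the
same holds for the $w$-image of a compact fundamental domain. So there is $R$
such that
\begin{equation}\label{near}
\mbox{for every $x$ there is $x'$ with }\dist(x,x')\le R
\mbox{ and }p(x')=w(x).
\end{equation}

Take a complementary ideal polygon of the lifted lamination. Let
$H_1,\dots,H_k$, $k\ge3$, be the open half-planes behind its sides, in cyclic
order. The polygon projects to a point $o$. The components $W_1,\dots,W_k$ of
$W_0\setminus\{o\}$ satisfy $p^{-1}(W_j)=H_j$. Let $E_j$ be the closure of
$w^{-1}(W_j)$. These sets cover $\tilde Y$, because $w^{-1}(o)$ has empty
interior. By (\ref{near}), $E_j$ lies in the closed $R$-neighborhood of $H_j$.

On a large circle choose points $y_j$ in the directions of the midpoints of
the ideal arcs of $H_j$. Then $y_j$ belongs only to $E_j$, and the arc from
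$y_j$ to $y_{j+1}$ lies in $E_j\cup E_{j+1}$. Regard the disc as a triangle
with vertices $y_1,y_2,y_3$. The Knaster--Kuratowski--Mazurkiewicz lemma,
applied to the sets $E_1$, $E_2$ and $E_3\cup\dots\cup E_k$, gives a point $z$
lying in three of the $E_j$. In particular $w(z)=o$.

An arc meets at most two of the $W_j$. So $z$ is not a regular point. For a
horizontal prong $I$ at $z$, let $N(I)$ be the set of $j$ such that points of
$I$ arbitrarily close to $z$ are mapped into $W_j$. Every point near $z$ lies
on a vertical prong, or on a leaf crossing a horizontal prong near $z$. Hence
the union of the sets $N(I)$ has at least three elements. Each $N(I)$ has at
most two, because the leaves carry an initial piece of $I\setminus\{z\}$ into
a small neighborhood of a regular point on a vertical prong.

A thorn has only one horizontal prong, so $z$ is a zero. The mirrors of a
vertical prong give $N(I)\subset N(I')$, where $I$ and $I'$ are its left and
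right neighbors. Going around $z$ we find that all the sets $N(I)$ are equal.
This is a contradiction. \eop

\section{Proof of the theorems}

{\bf Rescaling.} Let $f=u$ in the forward case, and $f=id:\tilde S\to\HH$ in
the backward case. Consider the $\Gamma$-invariant pseudometrics
$$\rho_n(x,y)=\dist(f(x),f(y))/A_n.$$
Call a straight segment without conical points {\it transverse} if it is
horizontal in the forward case, and if it is vertical in the backward case.
Put $\beta=\alpha/4$. The next proof uses Pliss times and the Bestvina--Paulin
passage to a limit tree.

\begin{lemma}\label{scale}
Let $0<\varepsilon<1$ and $N_i\to\infty$. In either case, after passing to a
subsequence, there are integers $n_i\in[(1-\varepsilon)N_i,N_i]$ and
$\kappa>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $1\le j\le n_i/2$ and $d_{n_i}(x,y)\le e^{-2j}$, then
$\rho_{n_i}(x,y)\le Ce^{-\beta j}$.
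\item[(ii)] Every transverse segment of length one on $X_{n_i}$ lifts to a set
of $\rho_{n_i}$-diameter at least $\kappa$. If $X$ is lit, its
$\rho_{n_i}$-branching is also at least $\kappa$.
\end{enumerate}
\end{lemma}

Proof. Say that $m$ is {\it beyond} $n$ if $m>n$ in the forward case, and if
$0\le m<n$ in the backward case. Let $b(n,m)$ count the thin times between $n$
(included) and $m$ (excluded). Call $n\ge1$ {\it good} if
\begin{equation}\label{good}
A_m\le A_n\,e^{-\beta|m-n|-4b(n,m)}\quad\mbox{for all $m$ beyond $n$.}
\end{equation}
This means that $\Phi(m)\le\Phi(n)$ for all $m$ beyond $n$, where in the two
cases
\begin{align*}
\Phi(n)&=\log A_n+\beta n+4\,\#\{\mbox{thin }m<n\},\\
\Phi(n)&=\log A_n-\beta n-4\,\#\{\mbox{thin }m\le n\}.
\end{align*}
By the choice of $K$, the ratio $\Phi(n)/n$ has a limit, which is at most
$-\beta$ in the first case and at least $\beta$ in the second. The maximum of
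$\Phi$ over $n$ and the times beyond $n$ has the same asymptotics. It changes
only at good times, and by at most one. So $[(1-\varepsilon)N,N]$ contains at
least $\beta\varepsilon N-o(N)$ good times.

Let $n$ be good. Since $A_m\ge A_ne^{-|m-n|}$, we have $4b(n,m)\le|m-n|$ for
$m$ beyond $n$. Therefore $n$ is thick, and for each integer $1\le j\le n/2$
there is a thick $m$ beyond $n$ with $j\le|m-n|<2j$.

Sum (\ref{step}) over consecutive thick times $k,k'$, with $k'$ beyond $k$,
starting at $k=m$. Here $|k-k'|\le b(n,k')+1$. So (\ref{good}) bounds each
term by $CA_ne^{-\beta|k'-n|}$, and $\dist(f,f_m)\le CA_ne^{-\beta j}$. Using
the size of $f_m$ we obtain
\begin{equation}\label{holder}
\rho_n(x,y)\le Ce^{-\beta j}\,(1+d_m(x,y)).
\end{equation}
This proves (i) for good times. Segments perpendicular to the transverse
direction are shorter at time $m$ than at time $n$. So (\ref{holder}) also
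shows that such segments of bounded $d_n$-length have $\rho_n$-diameter
tending to zero as $n\to\infty$ through good times.

In the forward case put $\eta=\lambda$ and keep all good times in
$[(1-\varepsilon)N_i,N_i]$. In the backward case use (\ref{L}): along a
subsequence there is one curve $\eta\in\mathcal C$ with $L_n\le C|\eta|_n$ at
a definite fraction of these good times, and we keep only those. In both
cases, at the times kept,
\begin{equation}\label{free}
\rho_n(x,\gamma x)\ge C^{-1}\,i(\gamma,\eta)/|\eta|_n
\quad\mbox{for all }x\in\tilde S,\ \gamma\in\Gamma.
\end{equation}

A limit of the uniform measures on the pairs $(X_n,\eta)$ at these times is a
probability measure, bounded by a multiple of an empirical limit. By Lemmas
\ref{stable}, \ref{generic} and \ref{lambda}, its support contains a point
$(Y,\eta')$ with $\eta'$ minimal and filling, and with $Y$ outside any
prescribed $\mu$-null set. We require that $Y$ have no vertical or horizontal
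saddle connections. If $X$ is lit, we also require that $Y$ and $r_{\pi/2}Y$
satisfy the conclusion of Lemma~\ref{mirror}. Choose $n_i$ among the times
kept so that $(X_{n_i},\eta)\to(Y,\eta')$.

Identify $X_{n_i}$ with $Y$ by piecewise affine maps whose derivatives tend to
the identity. By (i) and the Arzel\`a--Ascoli argument, a subsequence of
$\rho_{n_i}$ converges locally uniformly to a continuous invariant
pseudometric $\rho$ on $\tilde Y$. The pseudometrics $\rho_n$ satisfy the four
point condition, exactly in the forward case and up to $O(1/L_n)$ in the
backward case. So the metric quotient $W$ of $(\tilde Y,\rho)$ is connected
and $0$-hyperbolic, that is, a real tree. By (\ref{free}) the group $\pi_1(Y)$
acts freely on $W$, since $i(\gamma,\eta')>0$ for $\gamma\ne1$. The map
$\tilde Y\to W$ is constant on the leaves perpendicular to the transverse
direction.

Apply Lemma~\ref{branch} to $Y$ or to $r_{\pi/2}Y$. Every transverse segment
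of $\tilde Y$ has positive $\rho$-diameter, and positive $\rho$-branching if
$X$ is lit. Now take any transverse segments of length one on the surfaces
$X_{n_i}$. Along a subsequence they contain subsegments converging to a
nondegenerate transverse segment of $Y$. So their diameters, and in the lit
case their branchings, cannot tend to zero along any subsequence. This gives
(ii) for all large $i$. \eop

{\bf Proof of Theorem \ref{every}: diameter and deviation.} Let $I$ be a
vertical segment of length $T$. The first thick time $n\ge\log T$ is
$(1+o(1))\log T$, and the $d_n$-length of $I$ is at most one. So $v_n(I)$ has
diameter at most $CL_n$. By (\ref{L}) and (\ref{back}), the diameter of $I$ in
$\HH$ is at most $T^{\alpha+o(1)}$. The same bound holds for its deviation.

Conversely, take any vertical segments $I_i$ of lengths $T_i\to\infty$. Apply
the backward case of Lemma~\ref{scale} with $N_i=\lfloor\log T_i\rfloor$. At
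time $n_i$ the segment $I_i$ has length at least one. So along a subsequence
its diameter is at least
$\kappa L_{n_i}\ge T_i^{\alpha(1-\varepsilon)-o(1)}$. If $X$ is lit, its
deviation is at least $\kappa L_{n_i}/3$. The segments and $\varepsilon$ are
arbitrary, so (a) and (b) follow.

{\bf Limit points.} The map $u$ is constant on the closure of a leaf. By
Lemma~\ref{branch} it is not constant on any open set. So every leaf is
nowhere dense.

Let $\Xi$ be the limit set at infinity of a leaf, and let $o\in\overline\TT$
be the value of $u$ on this leaf. By (a), $\Xi$ is not empty. For thick $n$
put $\delta_n=\dist(u,p_n)$, so that $\delta_n\to0$. The leaf lies in the set
$\{x:\dist(p_n(x),o)\le\delta_n\}$, which is closed and convex for the
hyperbolic metric of $X_n$. So this set contains the geodesic joining any two
points $\xi\ne\xi'$ of $\Xi$. The total $\lambda$-measure of that geodesic is
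at most $2\delta_n$. This measure depends only on $\xi$ and $\xi'$, so it is
zero. Thus the geodesic crosses no leaf of $\lambda$. It projects to a point
of $\TT$ which does not depend on $n$, and this point must be $o$. In
particular
\begin{equation}\label{two}
\#\Xi\ge2\ \Longrightarrow\ o\in\TT.
\end{equation}
If $\#\Xi\ge3$, no leaf of $\lambda$ meets the interior of the convex hull of
$\Xi$. So $\Xi$ consists of vertices of one complementary polygon. This proves
(c).

Let $X$ be lit. By (\ref{two}), to prove (d) it suffices to show that
$u^{-1}(\TT)$ has zero area. The tree $\TT$ is a countable union of compact
segments, so fix one such segment $\Sigma$. Apply the forward case of
Lemma~\ref{scale}. By (ii), every horizontal segment of length $e^{-n_i}$
contains a point $x$ with $\dist(u(x),\Sigma)\ge\kappa|\lambda|_{n_i}/4$. Fix
$j$ with $Ce^{-\beta j}<\kappa/4$. By (i), for large $i$ the segment contains
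a subsegment of relative length $e^{-2j}$ which misses $u^{-1}(\Sigma)$. Hence
$u^{-1}(\Sigma)$ has no Lebesgue density points on horizontal leaves, and its
area is zero. This proves (d).

{\bf Recurrence.} At a thick time $n$ a thorn has an embedded conical
neighborhood of a fixed radius. This neighborhood contains a set $R_n$, of
area bounded below, whose leaves turn around the thorn after a $d_n$-length
bounded below and return to the horizontal segment from which they started.
The same happens in $\tilde S$. On $X_0$ this is a return to within $Ce^{-n}$
of the starting point, after a length at least $e^n/C$.

The points lying in infinitely many $R_n$ form a set of positive area, and
each regular leaf through this set has a half that is recurrent in $\tilde S$.
Recurrence of an oriented leaf in $\tilde S$ is invariant under the vertical
flow on the orienting double cover. This flow is ergodic, so (e) follows.
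Theorem~\ref{every} is proved. \eop

{\bf Proof of Theorem \ref{main}.} The group $\SL$ acts ergodically on the
component [Ve], so almost every surface has a dense orbit. We show that such a
surface is lit and not isotrivial. The result then follows from
Theorem~\ref{every} and the invariance of the measure under rotations.

If the surface were isotrivial, the whole component would lie over one Riemann
surface. On a fixed Riemann surface, a quadratic differential with $k$
singularities of given orders depends on at most $k+1$ complex parameters.
But the stratum, without normalization of the area, has complex dimension
$2g-2+k>k+1$.

Being lit is open and invariant, so it remains to find one lit surface in the
component. Every component contains a surface made of a single horizontal
cylinder [Z2]. Its two boundary circles consist of saddle connections, each of
which appears twice. The two copies of the connection $\sigma$ issuing from a
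thorn are adjacent, say on the top circle. The circles have equal lengths, so
some connection $\tau$ appears twice on the bottom. The lengths can be varied
within the component, subject only to the equality of the circumferences. Up
to scale, make the circumference one, $\sigma$ and $\tau$ of length close to
$1/2$, and all other connections very short.

Put the thorn at position $0\in\mathbb R/\mathbb Z$ on the top circle. It is
joined to each conical point of the bottom by a segment across the cylinder.
The other conical points of the top are near $1/2$. A ray from the thorn to a
point $s$ in one copy of $\tau$ comes out at the corresponding point $s'$ of
the other copy, and reaches the top at $s'-s$. As $s$ runs through the
interior of its copy, $s'-s$ runs through the whole circle except a short arc
near $0$. So the thorn is joined to every zero by a saddle connection. \eop

{\bf Final remarks.} The folding operation of [Pa] gives explicit examples.
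Identify the opposite sides of a regular octagon, make a short slit at its
center, and fold each side of the slit in two. The resulting surface of genus
two has conical angles $6\pi,4\pi,\pi,\pi$, and it is lit. It is not
isotrivial: a noncontractible cylinder misses the slit, and its modulus is
unbounded on the $\SL$-orbit. So, however short the slit is, all of (a)--(e)
hold in almost every direction.

Isotrivial surfaces with thorns exist [GH]. For them $\alpha=0$, and
Theorem~\ref{every} says nothing. We do not know whether the assumption that
$X$ is lit can be removed from (b) and (d), and we have no formula for
$\alpha$.

\end{document}
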